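# Rotating Gross–Pitaevskii ground states are NP-hard, and what gradient flows find instead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that approximating the ground state energy of the rotating Gross–Pitaevskii functional to inverse-polynomial accuracy is NP-hard in dimensions two and three. This holds for any fixed repulsive interaction strength, and for traps that are arbitrarily small smooth perturbations of the harmonic one. Without rotation, or without interaction, the problem is solvable in polynomial time. We then determine what Sobolev gradient methods do compute. For a generic trap, the ground state is unique up to phase and every local minimizer is nondegenerate, which is the hypothesis that the local convergence theory assumes. From a random initial state, the three standard schemes then almost surely converge linearly to a local minimizer.

## 1. Introduction

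Let $d\in\{2,3\}$, $D\subseteq\mathbb R^d$, $\beta,\Omega\ge0$ and $L_z=-i(x_1\partial_2-x_2\partial_1)$. The Gross–Pitaevskii (GP) energy is

$$E(u)=\frac12\int_D|\nabla u|^2+V|u|^2-\Omega\,\bar uL_zu+\frac\beta2|u|^4 .$$

Write $\langle u,v\rangle=\int\bar uv$, let $\|\cdot\|$ be the $L^2$ norm, and put $\mathcal R(\xi)=\xi/\|\xi\|$. We regard $\mathcal H=H_0^1(D;\mathbb C)$ as a real Hilbert space. A *ground state* minimizes $E$ on $\mathcal M=\{u\in\mathcal H:\|u\|=1\}$, and $E_0$ denotes its energy. If $D=\mathbb R^d$ we also require $|x|u\in L^2$.

### Previous results

For $\Omega=0$, several methods provably converge to the ground state from positive initial data [2, 3]. For $\Omega>0$ the known guarantees are weaker.

- Sobolev gradient iterates accumulate at critical points (Henning–Yadav [4], Zhang–Henning–Yadav–Chen [1], Feng–Tang [5]). These may be saddles, and the iterations in the experiments of [1] linger at an excited state.
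- The iterates converge linearly when started near a minimizer that is *assumed* nondegenerate modulo symmetries [1, 4, 5]; see also [7]. Feng–Henning–Tang [6] show that such a Morse–Bott condition is equivalent to local linear convergence, and obtain a sublinear local rate without it.

On the complexity side, Hu–Jiang–Liu–Wen [9] proved NP-hardness of minimizing a quadratic form plus $\sum|z_j|^4$ on a sphere when the matrix is arbitrary. That result does not decide the complexity of the GP problem, where the operator is $-\Delta+V-\Omega L_z$. In particular it does not distinguish the rotating case from the tractable non-rotating one.

These results leave three questions open. Can any efficient method be guaranteed to find the rotating ground state? Does the nondegeneracy assumption hold? Where do the schemes go from a typical initial state?

### Complexity

An instance of the problem **GP** consists of an integer $n$ written in unary, a rational threshold $b$, parameters $\beta,\Omega\geq 0$, and a potential

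$$V(x)=\omega|x|^2+\sum_{j=1}^n c_je^{-s|x-a_j|^2},\qquad \omega,s>0 .$$

All of $\beta,\Omega,\omega,s,c_j,a_j$ are rational and of modulus at most $n$. The domain is $D=(-n,n)^d$. The task is to decide whether $E_0\le b$ or $E_0\ge b+1/n$, given that one of the two holds.

**Theorem 1.** *Fix $d\in\{2,3\}$, a rational $\beta>0$, $k\in\mathbb N$ and $\varepsilon>0$. Then **GP** is NP-hard on instances with this $\beta$, with subcritical rotation $\Omega<2$, and with*
$$V=|x|^2+W,\qquad \|W\|_{C^k(\mathbb R^d)}\le\varepsilon .$$
*The same holds with $D=\mathbb R^d$.*

**Theorem 2.** *Fix $d\in\{2,3\}$ and rational $\beta,\Omega\ge0$. With these parameters, **GP** is solvable in polynomial time if $\beta\Omega=0$, and is NP-complete (as a promise problem) if $\beta\Omega>0$.*

So, unless P = NP, no method computes $E_0$ to accuracy $\delta$ in time polynomial in the instance size and $1/\delta$. Random restarts do not help unless NP $\subseteq$ BPP. Unless NP = coNP, lower bounds on $E_0$ of this accuracy do not in general have certificates checkable in polynomial time.

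### Generic traps

Now let $D$ be bounded, and put $H_u=-\Delta+V-\Omega L_z+\beta|u|^2$. A critical point $u\in\mathcal M$ solves $H_uu=\lambda u$. Its Hessian is the form

$$Q_u(v)=\langle v,(H_u-\lambda)v\rangle+2\beta\int(\operatorname{Re}\bar uv)^2$$

on the tangent space $T_u=\{v\in\mathcal H:\operatorname{Re}\langle u,v\rangle=0\}$. We have $T_u=u^\perp\oplus\mathbb R\,iu$ with $u^\perp=\{v\in\mathcal H:\langle u,v\rangle=0\}$, and $iu$ lies in the kernel of $Q_u$.

We call $u$ *stable* if $Q_u\ge0$ on $T_u$, and a *saddle* otherwise. We call it a *nondegenerate minimizer* if $Q_u>0$ on $u^\perp\setminus\{0\}$. This is the "quasi-uniqueness" assumed in [1, 4]. Since $Q_u$ is the Dirichlet form plus a compact form, it is then coercive on $u^\perp$.

**Theorem 3.** *Let $D$ be a bounded, simply connected Lipschitz domain, and let $\beta,\Omega\ge0$.*

*(a) For an open dense set of $V\in C(\overline D)$, the ground state is unique up to a constant phase and is nondegenerate.*

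*(b) For a dense $G_\delta$ set of $V\in C(\overline D)$, every stable critical point is a nondegenerate minimizer.*

### The Sobolev gradient schemes

As in [1], assume that $V\in L^\infty(D)$ and $V\ge\frac{1+\kappa}4\Omega^2(x_1^2+x_2^2)$ for some $\kappa>0$. On a bounded domain this can be arranged by adding a constant to $V$. The $H_0^1$, $a_0$ and $a_u$ schemes use the operators $A_u=-\Delta$, $A_u=-\Delta+V-\Omega L_z$ and $A_u=H_u$, respectively. These are uniformly coercive on $\mathcal H$ [1, Lemma 2.2]. The iteration is

$$u_{j+1}=\mathcal R\big(u_j-\alpha_jG(u_j)\big),\qquad G(u)=A_u^{-1}\big(H_uu-\gamma(u)u\big),\qquad \gamma(u)=\frac{\operatorname{Re}\langle u,A_u^{-1}H_uu\rangle}{\langle u,A_u^{-1}u\rangle}.$$

**Theorem 4.** *For each scheme and each level $\bar E$ there is $\bar\alpha>0$ such that the following holds for any prescribed steps $0<\underline\alpha\le\alpha_j\le\bar\alpha$.*

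*(a) If $u_0\in\mathcal M$ and $E(u_0)\le\bar E$, then $u_j$ converges in $\mathcal H$ to a critical point $u_*$. If $u_*$ is a nondegenerate minimizer, then $\|u_j-u_*\|_{\mathcal H}\le C\theta^j$ for some $\theta<1$.*

*(b) Let $u_0=\mathcal R(\xi)$, where $\xi$ is a Gaussian random element with full support in $\mathcal H$. The event that $E(u_0)\le\bar E$ and $u_*$ is a saddle has probability zero.*

*Hence, for $D$ and $V$ as in Theorem 3(b), almost every start below the level $\bar E$ converges linearly to a nondegenerate local minimizer.*

The limit need not be the ground state.

**Corollary 5.** *For every $m$ and $\varepsilon>0$ there are $\beta>0$, $\Omega<2$, a cube $D$, and a nonempty open set of potentials in $C(\overline D)$ within $\varepsilon$ of $|x|^2$, with the following property. For generic $V$ in this set there are at least $2^m-1$ phase orbits of local minimizers that are not ground states. For $\bar E$ large enough, each of them is reached with positive probability in the setting of Theorem 4.*

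### What is new, and scope

To my knowledge, Theorem 1, the hardness part of Theorem 2, Theorem 3, Theorem 4(b) and Corollary 5 are new. The polynomial-time part of Theorem 2 rests on a known convexity, used here through the density-matrix functional [16]. Theorem 4(a) is a standard Łojasiewicz argument [23]; compare [6, 8].

Proving hardness by engineering a lattice model with an external potential is an idea of Schuch–Verstraete [12]. The link between frustrated planar spins and three-colourings is familiar from the kagome antiferromagnet [13]. Theorem 3 uses the transversality method of [21], and its new ingredient is Lemma 9. Theorem 4(b) follows the strategy of [10, 11], adapted to Gaussian measures in infinite dimensions.

Theorem 1 is a worst-case statement, and its instances have $\Omega$ close to $2$. We claim nothing about the exactly harmonic trap. Theorem 3 does not cover the class of axisymmetric traps, and Theorem 4(b) does not cover steps chosen by line search.

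## 2. A hard frustrated XY model

In Sections 2 and 3, the constants $C,c$ and those implied by $O(\cdot)$ are absolute.

Let $S\subset\mathbb Z[i]$ be finite. A *bond* is an unordered pair $p,p'\in S$ with $|p-p'|=1$. Define a Hermitian matrix $K$ by

$$K_{pp'}=\exp\Big(\frac{i\pi}{16}\operatorname{Im}(p\overline{p'})\Big)\ \text{ on bonds},\qquad K_{pp'}=0\ \text{ otherwise}.$$

For $z\in\mathbb T^S$, where $\mathbb T$ is the unit circle, put

$$X_S(z)=\sum_{\text{bonds}}|z_p-K_{pp'}z_{p'}|^2 .$$

Three facts follow directly from the formula for $K$.

- $K$ is invariant under translations by $32\,\mathbb Z[i]$ and under multiplication of the sites by $i$.
- $K=1$ on bonds lying along the lines of the coarse grid $32\,\mathbb Z[i]$.
- The product of $K$ around a unit square is $e^{\pm i\pi/8}$, according to orientation. Around a $4\times2$ rectangle it is therefore $-1$.

We use two published results. Three-colourability of planar graphs of maximum degree at most four is NP-complete [14]. Such a graph can be drawn in polynomial time in a square grid of polynomial size, with vertices at grid points and edges as grid paths that meet only at common endpoints [15].

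**Lemma 6.** *Let $\Gamma$ be such a graph, with $m$ edges. One can construct in polynomial time a set $S_0\subset\mathbb Z[i]$ of $N_0$ sites, containing the vertices of $\Gamma$, with the following properties. Put $x_*=24(1-\cos\frac\pi{12})$ and $\operatorname{ex}(z)=X_{S_0}(z)-mx_*$.*

*(i) For all $z$ we have $\operatorname{ex}(z)\ge0$ and, with $\arg\in(-\pi,\pi]$,*
$$\sum_{\text{edges }vv'}\Big|\,|\arg(z_{v'}/z_v)|-\tfrac{2\pi}3\Big|\le C\big(N_0\operatorname{ex}(z)\big)^{1/2}.$$

*(ii) Every proper colouring of $\Gamma$ by cube roots of unity extends to some $z$ with $\operatorname{ex}(z)=0$.*

*(iii) If $\Gamma$ is not three-colourable, then $\operatorname{ex}\ge c_1/N_0$, with $c_1>0$ absolute.*

*Proof.* Dilate the drawing by 32 and take all lattice points on it. On each edge choose one coarse segment and identify it with $[0,32]\times\{0\}$ by the symmetries above. Modify it in two ways.

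- *Ring.* Add the lattice points on the boundary of $[10,14]\times[0,2]$. They form a 12-cycle.
- *Detour.* Replace the bottom side of $[18,22]\times[0,2]$ by its other three sides.

This gives $S_0$. Its only bonds are those along the paths and rings just described.

Fix an edge $vv'$, with $v$ on the ring side. Number its ring $p_0,\dots,p_{11}$, cyclically, with $p_0=(10,0)$ and $p_4=(14,0)$. Put
$$y_j=K_{p_0p_1}\cdots K_{p_{j-1}p_j}\,z_{p_j}.$$
Then $y_{j+12}=-y_j$, $y_0=z_{p_0}$ and $y_4=z_{p_4}$. The ring contributes $X_{\rm ring}=\sum_{j=0}^{11}|y_j-y_{j+1}|^2$.

On antiperiodic sequences this form has eigenvectors $e^{i\pi lj/12}$ with $l$ odd, and eigenvalues $2-2\cos(\pi l/12)$. Since $\sum_{j=0}^{11}|y_j|^2=12$, we get $X_{\rm ring}\ge x_*$, with equality for $y_j=e^{\pm i\pi j/12}y_0$. The linear functional $y_0-y_4+y_8$ vanishes on the lowest eigenspace $l=\pm1$. The spectral gap and $|y_8|=1$ therefore give

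$$\big||y_0-y_4|-1\big|\le|y_0-y_4+y_8|\le C(X_{\rm ring}-x_*)^{1/2}.$$

The rest of the edge consists of two paths. The product of $K$ is $1$ along the path from $v$ to $p_0$. Because of the detour, it is $-1$ along the path from $p_4$ to $v'$. Let the two paths have $L_{vv'}$ bonds and energy $X_{\rm path}$ in total. By Cauchy–Schwarz,
$$|z_v-y_0|+|z_{v'}+y_4|\le(L_{vv'}X_{\rm path})^{1/2}.$$
With $\operatorname{ex}_{vv'}=X_{\rm path}+X_{\rm ring}-x_*\ge0$ we obtain

$$\big||z_v+z_{v'}|-1\big|\le C(L_{vv'}\operatorname{ex}_{vv'})^{1/2}.$$

If $\varphi=\arg(z_{v'}/z_v)$, the left side equals $|2\cos(\varphi/2)-1|\ge c\,\big||\varphi|-2\pi/3\big|$. Summing over edges, with Cauchy–Schwarz and $\sum L_{vv'}\le2N_0$, gives (i).

The configurations with $X_{\rm path}=0$ and $y_j=e^{\pm i\pi j/12}y_0$ realize both ratios $z_{v'}/z_v=-e^{\pm i\pi/3}=e^{\mp2\pi i/3}$. This gives (ii).

For (iii), suppose the sum in (i) is less than $2\pi/3$. Orient the edges, and round each angle $\varphi$ to the nearer of the values $\frac{2\pi}3\sigma$, $\sigma=\pm1$. Around any cycle the oriented angles sum to a multiple of $2\pi$, so the oriented signs $\sigma$ sum to $0$ modulo 3. Hence they are the differences of a $\mathbb Z/3$-valued function on the vertices, which is a proper colouring. ∎

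## 3. The GP energy simulates the XY model

Choose a lattice spacing $\ell$ with $\ell^2\in\frac\pi{16}+2\pi\mathbb N$, and put

$$h=e^{-\ell^2/6},\qquad q=(2\pi)^{-d/2},\qquad\zeta=x_1+ix_2 .$$

Identify $\mathbb C$ with the $(x_1,x_2)$-plane in $\mathbb R^d$. Let $S$ have $N$ sites and $N_b$ bonds. For $p\in S$ define

$$\phi_p(x)=\pi^{-d/4}e^{\ell\bar p\zeta-\ell^2|p|^2/2-|x|^2/2},\qquad g_p=|\phi_p|^2=\pi^{-d/2}e^{-|x-\ell p|^2}.$$

Let $w=\sum_{p\in S}g_p$, and let $\Phi c=\sum_pc_p\phi_p$ for $c\in\mathbb C^S$. The trap is

$$V=|x|^2-h^4w. \tag{1}$$

Finally set

$$e_S=d-qh^4+\frac{q\beta}{2N}-\frac{4qh^7N_b}N .$$

**Proposition 7.** *There are absolute constants $h_0>0$ and $C_0\ge1$ such that the following holds. Let $V$ be given by (1), and suppose*
$$h\le h_0,\qquad h^6\le\beta/N\le2h^6,\qquad R\ge\max\big(N,\,h^{-1},\,\max_{p\in S}|\ell p|\big),\qquad 2-R^{-11}\le\Omega\le2 .$$

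*(i) Let $u\in H^1(\mathbb R^d)$ with $|x|u\in L^2$ and $\|u\|=1$. Let $\Phi c$ be its $L^2$-orthogonal projection onto $\operatorname{Ran}\Phi$, and write $c_p=|c_p|z_p$ with $z\in\mathbb T^S$. Then*
$$2E(u)\ge e_S+\frac{qh^7}NX_S(z)+\frac q4h^6\|c-N^{-1/2}z\|^2-C_0h^8 .$$

*(ii) For each $z\in\mathbb T^S$ there is a smooth normalized $u$, supported in $\{|x|\le3R\}$, with*
$$2E(u)\le e_S+\frac{qh^7}NX_S(z)+C_0h^8 .$$

*Consequently, on every domain containing $\{|x|\le 3R\}$,*
$$\Big|2E_0-e_S-\frac{qh^7}N\min X_S\Big|\le C_0h^8. \tag{2}$$

The constants do not depend on $S$. This is what will allow us to keep $\beta$ fixed.

### Linear estimates

The oscillator $H=-\Delta+|x|^2-\Omega L_z$ on $\mathbb R^d$ has eigenvalues
$$d+(2-\Omega)k_1+(2+\Omega)k_2+2k_3,\qquad k_i\in\mathbb N_0,$$
where $k_3$ is absent if $d=2$. The eigenfunctions with $k_2=k_3=0$ are $\zeta^ke^{-|x|^2/2}$. Their closed span $\mathcal L$ is the lowest Landau level, and it contains every $\phi_p$. Let $P$ be the orthogonal projection onto $\mathcal L$. For $0\le\Omega\le2$,

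$$H\ge d+2(1-P),\qquad H|_{\mathcal L}=d+(2-\Omega)L_z. \tag{3}$$

The kernel of $P$ is $\pi^{-d/2}e^{\zeta\overline{\zeta'}-|x|^2/2-|x'|^2/2}$. Hence $|P(x,x')|^2\le e^{-|\zeta-\zeta'|^2}$.

Let $M=K+\operatorname{diag}(\deg p)$, where $\deg p$ counts the bonds at $p$. Then $\|M\|\le8$, and

$$\langle z,Mz\rangle=4N_b-X_S(z)\qquad(z\in\mathbb T^S). \tag{4}$$

**Lemma 8.** *For $h\le h_0$ the following hold, with matrix errors measured in operator norm.*

*(a) $\Phi^*\Phi=I+O(h^3)$ and $\Phi^*(w-q)\Phi=qh^3M+O(h^6)$.*

*(b) If $\mu\in[0,2]^S$ and $\rho=\sum\mu_pg_p$, then*
$$\|\rho\|_\infty\le C,\qquad \Phi^*\rho\,\Phi=q\operatorname{diag}(\mu)+O(h^3),\qquad \int\rho^2=q\sum\mu_p^2+O(Nh^3).$$

*(c) $\|P(w-q)\Phi\|\le Ch^2$.*

*(d) $\langle r,wr\rangle\le\frac34q\|r\|^2$ for all $r\in\mathcal L$ orthogonal to $\operatorname{Ran}\Phi$.*

*(e) $\int|\Phi z|^4\le qN(1+Ch^2)$ for $z\in\mathbb T^S$.*

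*Proof.* Gaussian integration gives

$$\langle\phi_p,\phi_{p'}\rangle=e^{i\ell^2\operatorname{Im}(p\overline{p'})}\,h^{3|p-p'|^2}$$

and

$$\langle\phi_p,g_a\phi_{p'}\rangle=q\exp\Big(\frac{\ell^2}2\big[(a+p)\overline{(a+p')}-2|a|^2-|p|^2-|p'|^2\big]\Big).$$

The second expression has modulus $qh^{3\sigma/2}$, where $\sigma=|p-a|^2+|a-p'|^2+|p-p'|^2$. It equals $q\langle\phi_p,\phi_{p'}\rangle$ if $a\in\{p,p'\}$, and it is positive if $p=p'$.

We bound error matrices by their largest absolute row and column sums. These are Gaussian sums over subsets of the lattice, so the bounds are uniform in $S$.

(a) Since $\ell^2\equiv\pi/16$ modulo $2\pi$, we have $\Phi^*\Phi=I+h^3K+O(h^6)$. Next, $\sigma=0$ if the three points coincide, $\sigma=2$ if two coincide and the third is a neighbour, and $\sigma\ge4$ otherwise. Hence
$$\Phi^*w\Phi=q\big(I+2h^3K+h^3\operatorname{diag}(\deg p)\big)+O(h^6).$$
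Subtracting $q\Phi^*\Phi$ gives (a).

(b) The bound on $\rho$ holds because the centres are separated. The other two claims follow from the same formulas, including $\int g_pg_a=qh^{3|p-a|^2}$.

(c) The operator $Pg_0P$ on $\mathcal L$ is diagonal in the basis $\zeta^ke^{-|x|^2/2}$, with eigenvalues $q2^{-k}$. The magnetic translation $u\mapsto e^{i\operatorname{Im}(\ell\bar p\zeta)}u(\cdot-\ell p)$ is unitary, commutes with $P$, and maps $\phi_0$ to $\phi_p$. Therefore

$$Pg_p\phi_p=q\phi_p,\qquad 0\le Pg_pP-q|\phi_p\rangle\langle\phi_p|\le q/2. \tag{5}$$

It follows that $P(w-q)\Phi c=P\sum_{a\ne p}c_pg_a\phi_p$. Moreover
$$g_a|\phi_p|=\pi^{-3d/4}\,h^{2|a-p|^2}\,e^{-\frac32|x-\ell(2a+p)/3|^2}.$$
For a fixed offset $t=a-p$, the last Gaussians are centred on a translate of the lattice, so their Gram matrix is bounded. The terms with offset $t$ thus sum to a function of norm at most $Ch^{2|t|^2}\|c\|$. Summing over $t\ne0$ gives (c).

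(d) Let $B_p=g_p^{1/2}(P-|\phi_p\rangle\langle\phi_p|)$. By (5), $\|B_p\|^2\le q/2$ and $B_p^*B_p\le Pg_pP$. Hence
$$\|B_pB_a^*\|^2\le\operatorname{tr}(B_p^*B_pB_a^*B_a)\le\operatorname{tr}(Pg_pPg_a)=\iint g_p(x)|P(x,x')|^2g_a(x')\le Ch^{2|p-a|^2}.$$
The operator $\sum_pB_p^*B_p$ has the same norm as the block matrix $(B_pB_a^*)_{p,a}$. That norm is at most $q/2+Ch\le3q/4$. For $r$ as in (d) we have $\langle r,wr\rangle=\sum_p\|B_pr\|^2$, and (d) follows.

(e) Expand the fourth power and use
$$\int|\phi_{p_1}\phi_{p_2}\phi_{p_3}\phi_{p_4}|=q\,h^{\frac34\sum_{i<j}|p_i-p_j|^2}.$$
The terms with all $p_i$ equal contribute $qN$. In every other term $\sum_{i<j}|p_i-p_j|^2\geq3$, so these terms contribute $O(Nh^{9/4})$. ∎

### Proof of Proposition 7(i)

Write $u=\Phi c+r+s$, where $s=(1-P)u$ and $r\in\mathcal L$ is orthogonal to $\operatorname{Ran}\Phi$. Put
$$\eta^2=\|r\|^2+\|s\|^2,\qquad \delta=\|c-N^{-1/2}z\|.$$
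By Lemma 8(a), $\|c\|^2=1-\eta^2+O(h^3)$.

*The quadratic part.* Lemma 8(a), (c), (d) and $\|w\|_\infty\le C$ give
$$\langle u,(w-q)u\rangle\le qh^3\langle c,Mc\rangle+Ch^6+Ch^2\|r\|-\frac q4\|r\|^2+C\|s\| .$$
Multiply by $-h^4$ and add the inequality $\langle u,Hu\rangle\ge d+2\|s\|^2$ from (3). Young's inequality gives $Ch^6\|r\|\le\frac q8h^4\|r\|^2+C'h^8$ and $Ch^4\|s\|\le\|s\|^2+C'h^8$. Therefore

$$\langle u,(H-h^4w)u\rangle\ge d-qh^4-qh^7\langle c,Mc\rangle+\frac q8h^4\eta^2-Ch^8. \tag{6}$$

*The quartic part.* Put $\tau_p=\sqrt N|c_p|$ and $\mu_p=\min(\tau_p^2,2)$. Then
$$2\mu_p\tau_p^2-\mu_p^2\ge2\tau_p^2-1+(\tau_p-1)^2 .$$
Indeed, for $\tau_p^2\le2$ this says $(\tau_p^2-1)^2\ge(\tau_p-1)^2$. For $\tau_p^2>2$ it says $\tau_p^2+2\tau_p\ge4$.

Let $\rho=\sum\mu_pg_p$. Using $\int(N|u|^2-\rho)^2\ge0$, then $\|u-\Phi c\|=\eta$ and Lemma 8(b), we get

$$\begin{aligned}N\int|u|^4&\ge2\int\rho|u|^2-\frac1N\int\rho^2\\&\ge\frac qN\sum_p(2\mu_p\tau_p^2-\mu_p^2)-C(\eta+h^3)\\&\ge q\big(2\|c\|^2-1+\delta^2\big)-C(\eta+h^3)\\&\ge q(1+\delta^2)-C'(\eta+h^3).\end{aligned}$$

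Since $h^6\le\beta/N\le2h^6$, this gives

$$\frac\beta2\int|u|^4\ge\frac{q\beta}{2N}+\frac q2h^6\delta^2-Ch^6\eta-Ch^9. \tag{7}$$

*Conclusion.* Add (6) and (7), and use $\langle c,Mc\rangle\le N^{-1}\langle z,Mz\rangle+C\delta$. The remaining linear error terms are absorbed by
$$Ch^6\eta\le\frac q8h^4\eta^2+C'h^8,\qquad Ch^7\delta\le\frac q4h^6\delta^2+C'h^8 .$$
Together with (4), this proves (i). ∎

### Proof of Proposition 7(ii)

Let $u=\mathcal R(\Phi z)$, and note that $\|\Phi z\|^2=N(1+O(h^3))$. Since $L_z\phi_p=\ell\bar p\zeta\phi_p$, we have $\|L_z\phi_p\|\le2R^2$ and hence $\|L_zu\|\le CR^3$. By (3),
$$\langle u,Hu\rangle\le d+CR^{-8}\le d+Ch^8 .$$
Lemma 8(a) and (e) give
$$-h^4\langle u,wu\rangle=-qh^4-\frac{qh^7}N\langle z,Mz\rangle+O(h^{10}),\qquad\frac\beta2\int|u|^4\le\frac{q\beta}{2N}+Ch^8 .$$
By (4), this is the required energy bound.

For $|x|\ge2R$ we have $|u|+|\nabla u|\le C\sqrt N|x|e^{-|x|^2/8}$. Cut $u$ off smoothly between the radii $2R$ and $3R$ and renormalize. This changes the energy by at most $CR^Ce^{-R^2/2}\le C'R^{-8}\le C'h^8$. ∎

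## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Given $\Gamma$, construct $S_0$ by Lemma 6. The admissible values of $h$ form a geometric sequence with ratio $e^{-\pi/3}$. Also $\|h^4w\|_{C^k}\le C_kh^4$, uniformly in $S$. So we can choose an admissible $h\le\min(h_0,\frac1{100})$, with $h^{-1}$ polynomial in $N_0$, such that

$$3C_0h\le qc_1N_0^{-2},\qquad4N_0h^6\le\beta,\qquad C_kh^4\le\varepsilon/2 .$$

Choose an integer $J$ with $h^6\le\beta/(JN_0)\le2h^6$. Let $S$ consist of $J$ copies of $S_0$, placed side by side using translations in $32\,\mathbb Z$, with no bonds between different copies. Then $N=JN_0$ and
$$N^{-1}\min X_S=N_0^{-1}\min X_{S_0}.$$
Take a polynomially bounded integer $R$ as in Proposition 7. Put $\Omega=2-R^{-11}$ and $n=R^9$, and let $V$ be given by (1).

Let $t=e_S+qh^7mx_*/N_0$. By (2) and Lemma 6, on both $(-n,n)^d$ and $\mathbb R^d$,

$$2E_0\le t+C_0h^8\ \text{ if $\Gamma$ is three-colourable},\qquad 2E_0\ge t+2C_0h^8\ \text{ otherwise}.$$

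Changing $V$ by a bounded function $U$ changes $E_0$ by at most $\frac12\|U\|_\infty$. Round the depths and centres of the Gaussians to rationals so that $V$ changes by at most $\min(h^9,\varepsilon/2)$ in $C^k$. Take a rational $b$ within $h^9$ of $\frac12(t+\frac32C_0h^8)$. Since $1/n\le h^9$, the result is a valid instance of **GP**, and $E_0\le b$ exactly when $\Gamma$ is three-colourable. Every step takes polynomial time. ∎

The gap survives all perturbations of $V$ of size $h^9$. So the hardness is not caused by the exceptional potentials excluded in Theorem 3.

**Proof of Theorem 2.**

*Hardness for $\beta\Omega>0$.* The dilation $u\mapsto\sigma^{d/2}u(\sigma\,\cdot)$ multiplies energies by $\sigma^2$ and transforms the data by
$$(D,V,\beta',\Omega')\mapsto(\sigma^{-1}D,\ \sigma^2V(\sigma\,\cdot),\ \sigma^{2-d}\beta',\ \sigma^2\Omega').$$
Take $\sigma^2=\Omega/2$. Run the reduction above with $\beta'=\sigma^{d-2}\beta$ and $\Omega'=2$, which Proposition 7 allows. Then dilate, round, and enlarge $n$ by a constant factor.

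*Reduction to finitely many modes.* Write "poly" for a polynomial in $n$. On $D$ we have $\|V\|_\infty\le\text{poly}$ and $\|L_zv\|\le\text{poly}\,\|\nabla v\|$. So a ground state $u$ exists, and comparison with a fixed test function gives $\|u\|_{H^1}\le\text{poly}$. The Euler–Lagrange equation and the embedding $H^1(\mathbb R^d)\subset L^6$ then give $\|\Delta u\|\le\text{poly}$.

Let $\Pi$ be the projection onto the span $Y$ of the Dirichlet sine modes with eigenvalue at most $\Lambda\geq1$. Then $\|u-\Pi u\|_{H^1}\le2\Lambda^{-1/2}\|\Delta u\|$. On polynomially bounded subsets of $H^1$, the energy has a polynomial Lipschitz constant. Hence, for some $\Lambda=\text{poly}$,

$$E_0\le\min_{Y\cap\mathcal M}E\le E_0+\frac1{10n},\qquad\dim Y\le\text{poly}. \tag{8}$$

For normalized elements of $Y$, all integrands have polynomial Lipschitz constants. Riemann sums therefore evaluate the energy to any inverse-polynomial accuracy in polynomial time. So a rational coefficient vector certifies each yes-instance, and **GP** is in NP.

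*The case $\beta\Omega=0$.* Consider density matrices $\gamma=\sum p_j|u_j\rangle\langle u_j|$ on $Y$, with $p_j\ge0$, $\sum p_j=1$ and $\|u_j\|=1$. Let $\rho_\gamma=\sum p_j|u_j|^2$, and define the convex function

$$\mathcal E(\gamma)=\frac12\operatorname{tr}\big[(-\Delta+V-\Omega L_z)\gamma\big]+\frac\beta4\int\rho_\gamma^2 .$$

If $\beta=0$, then $\mathcal E(\gamma)=\sum p_jE(u_j)\ge E_0$. If $\Omega=0$, the inequality $|\nabla\sqrt{\rho_\gamma}|^2\le\sum p_j|\nabla u_j|^2$ gives $\mathcal E(\gamma)\ge E(\sqrt{\rho_\gamma})\ge E_0$. Rank-one matrices and (8) give $\min\mathcal E\le E_0+1/(10n)$.

Riemann sums with rounded data replace $\mathcal E$, within $1/(10n)$, by an explicit convex quadratic with rational coefficients. The ellipsoid method minimizes it over density matrices to accuracy $1/(10n)$ in polynomial time [17]. ∎

## 5. Generic uniqueness and nondegeneracy

A perturbation of $V$ sees only the density $|u|^2$. The obstacle to Theorem 3 is therefore a degeneracy that changes the phase of $u$ but not its density. We exclude it by averaging phases. The point of the next lemma is that this can be done even in the presence of vortices.

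**Lemma 9 (geometric mean).** *Let $D$ be as in Theorem 3. Let $f,g\in\mathcal H$ be real-analytic in $D$ and linearly independent over $\mathbb C$, with $|f|=|g|$. Then there is $y\in\mathcal H$ with $y^2=fg$ such that, for $B=-\Delta-\Omega L_z$,*
$$\langle y,By\rangle<\tfrac12\langle f,Bf\rangle+\tfrac12\langle g,Bg\rangle .$$

Since $|y|=|f|=|g|$, the inequality persists when a real potential is added to $B$.

*Proof.* The germs of complex-valued real-analytic functions at a point form the ring of convergent power series with complex coefficients. This ring is a unique factorization domain, and relatively prime germs remain relatively prime at all nearby points [18, Chapter 0, §1]. Complex conjugation is an automorphism of the ring.

At a point of $D$, write $f=\chi a$ and $g=\chi b$ with $a,b$ relatively prime. Then $a\bar a=b\bar b$, so $b$ divides $\bar a$ and $\bar a$ divides $b$. Thus $b=e\bar a$ for a unit $e$. The two Lipschitz germs
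$$y=\pm\chi\sqrt e\,|a|$$
satisfy $y^2=fg$.

Any other such factorization has the form $(\chi/\nu,\nu a,\nu b)$ with $\nu$ a unit. It replaces $\sqrt e$ by $\pm\sqrt e\,\nu/|\nu|$, so it gives the same pair of germs. Because coprimality persists, the same formula gives the pair at all nearby points. These pairs therefore form a two-sheeted covering of $D$. As $D$ is simply connected, the covering has a global section $y$, which is locally Lipschitz.

The set $\{f\ne0\}$ has full measure. On it, write locally $f=re^{i\theta_1}$ and $g=re^{i\theta_2}$. Then $y=\pm re^{i(\theta_1+\theta_2)/2}$, so
$$|\nabla y|^2=\tfrac12|\nabla f|^2+\tfrac12|\nabla g|^2-\tfrac14r^2|\nabla(\theta_1-\theta_2)|^2 .$$
Hence $y\in H^1(D)$. Its trace vanishes because $|y|=|f|\in H^1_0(D)$.

The density $\operatorname{Re}\bar yL_zy$ is linear in the phase gradient, so it is the average of the corresponding densities of $f$ and $g$. Finally, $\int r^2|\nabla(\theta_1-\theta_2)|^2>0$. Otherwise $f/g$ would be constant on an open set, and $f,g$ would be proportional by analyticity. ∎

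If $V$ is real-analytic in $D$, then so are the critical points $u$ and the solutions of $(H_u-\lambda)v=0$, by interior analyticity for elliptic systems [19].

**Lemma 10.** *Let $V$ be bounded and real-analytic in $D$.*

*(a) Two ground states with the same density differ by a constant phase.*

*(b) Let $u$ be a stable critical point. If $v\in u^\perp$ lies in the kernel of $Q_u|_{u^\perp}$ and $\operatorname{Re}\bar uv\equiv0$, then $v=0$.*

*Proof.* (a) Otherwise their geometric mean lies in $\mathcal M$ and has smaller energy.

(b) The hypotheses give $\operatorname{Re}\langle\psi,(H_u-\lambda)v\rangle=0$ for all $\psi\in u^\perp$. The same holds for $\psi\in\mathbb Cu$, because $(H_u-\lambda)u=0$. Thus $(H_u-\lambda)v=0$.

Suppose $v\ne0$. Then $u+v$ and $u-v$ are independent analytic null vectors of $H_u-\lambda$ with the same modulus. Lemma 9 yields $y\in\mathcal H$ with $y^2=u^2-v^2$ and $\langle y,(H_u-\lambda)y\rangle<0$.

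Since $\bar uv$ is purely imaginary, $(\bar uy)^2=|u|^4-(\bar uv)^2\ge0$. So $\bar uy$ is real, that is, $\operatorname{Re}(\bar u\,iy)\equiv0$. Hence $iy\in T_u$ and $Q_u(iy)=\langle y,(H_u-\lambda)y\rangle<0$. This contradicts stability. ∎

**Proof of Theorem 3.** Choose $L$ with $\overline D\subset(-L,L)^d$. Let $\mathcal B$ be the space of real power series $\sum v_\nu x^\nu$ with norm $\sum|v_\nu|L^{|\nu|}<\infty$. It is a separable Banach space, embedded continuously and densely in $C(\overline D)$.

*Step 1: nondegeneracy is generic in $\mathcal B$.* Let $u$ be a stable critical point for $V\in\mathcal B$. The chart $\xi\mapsto\mathcal R(u+\xi)$, $\xi\in u^\perp$, parametrizes the phase orbits near $u$. Define the smooth map
$$F(\xi,V')=\nabla_\xi E_{V'}(\mathcal R(u+\xi))\in u^\perp .$$

At $(0,V)$, the derivative $\partial_\xi F$ is the self-adjoint Fredholm operator representing $Q_u|_{u^\perp}$. The derivative in a direction $U\in\mathcal B$ represents the functional $v\mapsto\int U\operatorname{Re}\bar uv$. So the full derivative has closed range. A vector $v$ orthogonal to that range lies in the kernel of $Q_u|_{u^\perp}$ and satisfies $\operatorname{Re}\bar uv\equiv0$. By Lemma 10(b), the derivative is onto.

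Near $(0,V)$, the set $F^{-1}(0)$ is therefore a smooth separable Banach manifold. Its projection to $\mathcal B$ is Fredholm of index zero, and is regular exactly where $\partial_\xi F$ is invertible. By the Sard–Smale theorem [20], the critical values of this projection form a meagre set.

Countably many such neighbourhoods cover all pairs $(u,V)$ with $u$ stable. So, for $V$ outside a meagre subset of $\mathcal B$, every stable critical point is a nondegenerate minimizer.

*Step 2: uniqueness is generic in $\mathcal B$.* The function $V\mapsto E_0$ is concave and continuous on $\mathcal B$. By Mazur's theorem it is Gâteaux differentiable on a dense $G_\delta$ set. For each ground state $u$, the functional $U\mapsto\frac12\int U|u|^2$ is a supergradient. At a point of differentiability, all ground states therefore have the same density. Lemma 10(a) gives uniqueness up to phase.

*Step 3: continuous potentials.* By Steps 1 and 2, the potentials with both properties are dense in $C(\overline D)$.

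Let $V_l\to V$ uniformly, and let $u_l$ be critical points for $V_l$ with bounded energy. Then $u_l$ is bounded in $\mathcal H$, the multipliers $\lambda_l$ are bounded, and $\Delta u_l$ is bounded in $L^2$. So a subsequence converges in $\mathcal H$ to a critical point for $V$. Stability passes to the limit, and coercivity of $Q_u$ on $u^\perp$ is an open condition.

It follows that, for each integer $j$, the set of $V$ for which all stable critical points of energy at most $j$ are nondegenerate is open. These sets are dense, and intersecting them gives (b).

Finally, suppose $V$ has a unique and nondegenerate ground state orbit. By the same compactness, the ground states for nearby potentials lie near that orbit. The implicit function theorem for $F$ gives exactly one critical orbit there, and it is nondegenerate. So the property in (a) is open. ∎

## 6. Global behaviour of the schemes

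In this section, constants may depend on the data and on $\bar E$.

**Proof of Theorem 4(a).** The operator $A_u$ is uniformly coercive and polynomial in $u$. On $\mathcal M$ we have $\langle u,A_u^{-1}u\rangle\ge\langle u,A_uu\rangle^{-1}$. Hence $G$ is smooth on $\mathcal H\setminus\{0\}$, and $\gamma$, $G$ and $G'$ are bounded on the bounded set $\{u\in\mathcal M:E(u)\le\bar E\}$.

For $u\in\mathcal M$ we have $G(u)\in T_u$, and $E'(u)v=\operatorname{Re}\langle v,A_uG(u)\rangle$ for all $v\in T_u$. Also $\mathcal R(u-\alpha G)=u-\alpha G+O(\alpha^2\|G\|_{\mathcal H}^2)$. For small $\bar\alpha$, Taylor's formula gives, as in [1],

$$E(u_j)-E(u_{j+1})\ge c\,\alpha_j\|G(u_j)\|_{\mathcal H}^2,\qquad\|u_{j+1}-u_j\|_{\mathcal H}\le C\alpha_j\|G(u_j)\|_{\mathcal H}. \tag{9}$$

Thus $G(u_j)\to0$, and $H_{u_j}u_j-\gamma(u_j)u_j\to0$ in $H^{-1}$. All terms in this expression other than $-\Delta u_j$ are bounded in $L^2$, so $(u_j)$ is precompact in $\mathcal H$. Let $u_*$ be an accumulation point. It is critical, and $e_j=E(u_j)-E(u_*)$ decreases to $0$.

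We use the Łojasiewicz–Simon inequality [22]. It states that if $f$ is real-analytic near a critical point $0$ in a Hilbert space and $f''(0)$ is Fredholm, then $|f(\xi)-f(0)|^\vartheta\le C\|f'(\xi)\|$ near $0$, for some $\vartheta\in[\frac12,1)$. Apply it to $f(\xi)=E(\mathcal R(u_*+\xi))$ on $u_*^\perp$. By phase invariance,

$$|E(u)-E(u_*)|^\vartheta\le C\|G(u)\|_{\mathcal H}\qquad\text{for $u\in\mathcal M$ near $u_*$}. \tag{10}$$

If some $e_j=0$, the sequence is eventually constant by (9). Otherwise (9), (10) and the concavity of $t^{1-\vartheta}$ give

$$\|u_{j+1}-u_j\|_{\mathcal H}\le C\big(e_j^{1-\vartheta}-e_{j+1}^{1-\vartheta}\big) \tag{11}$$

whenever $u_j$ is near $u_*$. Start at an index where $u_j$ is sufficiently close to $u_*$. Summing (11) shows that the sequence never leaves the neighbourhood and has finite length. So $u_j\to u_*$.

If $u_*$ is a nondegenerate minimizer, Taylor's formula gives (10) with $\vartheta=\frac12$. Then $e_{j+1}\le(1-c\underline\alpha)e_j$ for large $j$ by (9), and $\|u_j-u_*\|_{\mathcal H}\le Ce_j^{1/2}$ by (11). ∎

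**Proof of Theorem 4(b).**

*Negligible sets.* Call $Z\subset\mathcal H$ *flat* if $Z-Z$ misses some nonempty open cone. Call a countable union of flat sets *thin*.

The closure of a flat set is flat, with the same cone. It meets each line parallel to a vector $v$ of the cone at most once. The Cameron–Martin space of $\xi$ is dense, so we may take $v$ in it. After scaling $v$, we can write $\xi=\xi'+\chi v$ with $\chi$ standard normal and independent of $\xi'$. Conditioning on $\xi'$ shows that flat sets, and hence thin sets, have probability zero.

*Preimages.* Extend the iteration homogeneously by
$$F_\alpha(\xi)=\|\xi\|\,\mathcal R\big(\mathcal R\xi-\alpha G(\mathcal R\xi)\big).$$
This map is smooth on $\mathcal H\setminus\{0\}$. For $\alpha\le\bar\alpha$ it preserves the set $\mathcal C=\{\xi\ne0:E(\mathcal R\xi)\le\bar E\}$. After decreasing $\bar\alpha$, we have $\|F_\alpha'-I\|\le C\alpha\le\frac12$ on $\mathcal C$, in the operator norm of $\mathcal H$.

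Let $Z$ be flat, with $v$ in its cone, and let $\xi_0\in\mathcal C$. Suppose $\xi_1,\xi_2$ are close to $\xi_0$ and $\xi_1-\xi_2$ lies in a narrow open cone around $F_\alpha'(\xi_0)^{-1}v$. Then $F_\alpha(\xi_1)-F_\alpha(\xi_2)$ lies in the cone of $Z$. So $F_\alpha^{-1}(Z)$ is flat near $\xi_0$. By separability, preimages in $\mathcal C$ of thin sets are thin.

*Near a saddle.* Let $\xi_*\in\mathcal C$ be a positive multiple of a saddle $u_*$. Then $F_\alpha'(\xi_*)=I-\alpha J$, where $Ju_*=0$ and $J=G'(u_*)$ on $T_{u_*}$. Differentiate the identities $\operatorname{Re}\langle u,G(u)\rangle=0$ and $A_uG(u)=H_uu-\gamma(u)u$ at $u_*$. This shows that $J$ preserves $T_{u_*}$ and represents $Q_{u_*}$ in the inner product $\operatorname{Re}\langle\cdot,A_{u_*}\cdot\rangle$.

Use this inner product on $T_{u_*}$, and declare $u_*$ to be a unit vector orthogonal to $T_{u_*}$. This defines an equivalent Hilbert norm $|\cdot|$ on $\mathcal H$. For it, $J$ is self-adjoint and is a compact perturbation of the identity.

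The negative spectral subspace $\mathcal H_-$ of $J$ is therefore finite-dimensional, and it is nonzero because $u_*$ is a saddle. On it, $J\le-\mu$ for some $\mu>0$. On its orthogonal complement $\mathcal H_+$ we have $0\le I-\alpha J\le I$, because $\alpha J$ has spectral radius at most $\frac12$.

Put $\eta=\underline\alpha\mu/4$. Choose an open ball $B$ around $\xi_*$ on which $F_\alpha-(I-\alpha J)$ is $\eta$-Lipschitz for all $\alpha\in[\underline\alpha,\bar\alpha]$. Suppose the difference $\delta=\delta_-+\delta_+$ of two points of $B$ satisfies $|\delta_-|>|\delta_+|$. Then the difference $\delta'$ of their images satisfies
$$|\delta'_-|\ge(1+2\eta)|\delta_-|>|\delta'_+| .$$
The inequality thus propagates and the difference grows exponentially. So the two orbits cannot both remain in $B$.

Consequently, for each $j$, the set of points whose orbit under the steps $\alpha_j,\alpha_{j+1},\dots$ stays in $B$ is flat. By the preimage property, the initial data in $\mathcal C$ whose orbits eventually stay in $B$ form a thin set.

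Countably many such balls cover all positive multiples of saddles in $\mathcal C$. An orbit converging to one of these points eventually stays in one of the balls. So all such initial data lie in a thin set. ∎

**Proof of Corollary 5.** Apply Lemma 6 to a path with $m$ edges. In Proposition 7 take $S=S_0$, $\beta=Nh^6$, $\Omega=2-R^{-11}$, and a large cube $D$. Here $N$ is fixed and $h$ is small. Allow any $V$ at uniform distance less than $C_0h^8$ from (1), and consider
$$\mathcal S=\{u\in\mathcal M:2E(u)\le e_S+qh^7mx_*/N+2C_0h^8\}.$$

On $\mathcal S$, Proposition 7(i) gives $\|c-N^{-1/2}z\|\le Ch$ and $\operatorname{ex}(z)\le CNh$. By Lemma 6(i), for small $h$ the quantity $\operatorname{Im}(\bar c_vc_{v'})$ is bounded away from zero on $\mathcal S$, for each edge $vv'$. These quantities are weakly continuous in $u$. Their signs therefore split $\mathcal S$ into $2^m$ pieces, each relatively open and weakly compact.

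Every sign pattern comes from a proper colouring of the path. By Lemma 6(ii) and the construction in Proposition 7(ii), each piece contains a point strictly below the level defining $\mathcal S$. A minimizer of $E$ on that piece is therefore a local minimizer on $\mathcal M$. This gives $2^m$ distinct phase orbits. Adding a constant of size $O(h^4)$ to $V$ ensures the standing assumption of Theorem 4.

For generic $V$, Theorem 3 shows that all these minimizers are nondegenerate and that at most one of the orbits consists of ground states. By (9)–(11), iterates started close enough to a nondegenerate minimizer of energy below $\bar E$ stay close to it and converge to its phase orbit. Nonempty open sets have positive Gaussian probability. ∎
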